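\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\zmax}{\zeta_{\max}}

\begin{document}

\title{Motivating Time-Inconsistent Agents:\\ The Approximation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how well a designer can motivate a present-biased agent in polynomial time by removing edges from a task graph.
In the model of Kleinberg and Oren, the agent walks through a graph with $n$ vertices and discounts the future by a factor $\beta\in(0,1)$.
The objective is the least reward for which some subgraph leads the agent to its target.
Albers and Kraft gave a $(1+\sqrt n)$-approximation and proved that ratios below $\sqrt n/3$ are NP-hard.

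We close this gap up to an additive error that tends to zero.
First, we show that repeatedly deleting the vertex of highest perceived cost achieves the ratio
\[
\frac{\sqrt n}{2}+\frac{1-\ln 2}{4}
\]
for all $n\ge4$.
Secondly, we prove that it is NP-hard to improve this ratio by any additive constant, or even by $n^{-1/2+\varepsilon}$.

Both results follow from bounds that cover every bias factor.
The worst-case ratio of the algorithm is an explicit number $\alpha(n,\beta)\sim(1+\beta n)/(1+\beta^2n)$, and the ratio $(1-n^{-1+\varepsilon})\alpha(n,\beta)$ is NP-hard, even on graphs of treewidth two.
In particular, the threshold for a fixed $\beta$ is $1/\beta$.
\end{abstract}

\section{Introduction}

A person who overweights present effort may start a project and drop it later, although nothing has changed in the meantime~\cite{A}.
A common remedy is to take options away.
Choosing these options is delicate, because an option that is never used can be the very thing that keeps the person going.

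As an example, consider a student Bob who can pass a course by taking ten weekly quizzes of cost $2$ each, followed by three weeks of lab work of cost $4$, $8$ and $16$.
In any week he may switch to an oral exam instead.
Registration costs $5$, and the exam in the following week costs $24$.
Bob discounts everything beyond the current week by $\beta=1/2$.
Thus he perceives a cost of $17$ for switching now, but only $16.5$ for taking one more quiz and switching next week.
Once the lab work has begun, he perceives a cost of $16$ for completing it.
So he never switches, and a reward of $33$ carries him through the course.
Now suppose that the teacher prescribes a single schedule.
Then Bob either has to face the exam, or he perceives a cost of $25$ in the first week.
The reward must rise to at least $48$.

{\bf Previous work:}
Kleinberg and Oren~\cite{KO} introduced a model in which a project is a directed acyclic graph with $n$ vertices and the agent has a bias factor $\beta$.
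They asked for the complexity of finding a \emph{motivating subgraph}, i.e.\ a subgraph in which the agent finishes the project for a given reward.
Tang et al.~\cite{TT} and Albers and Kraft~\cite{AK} proved that this problem is NP-hard.

Albers and Kraft~\cite{AK} also studied the problem MS-OPT of minimizing the reward.
They showed that a path minimizing the largest edge cost is a $(1+\beta n)$-approximation and that a cheapest path is a $(1/\beta)$-approximation.
Together these give the ratio $1+\sqrt n$.
Their main theorem states that the ratio $\sqrt n/4$ is NP-hard, and the journal version~\cite{AKj} raises this bound to $\sqrt n/3$.
The reduction in~\cite{AK} uses special values of $\beta$ and establishes a gap of less than $1/(3\beta)$.
To our knowledge, these are the best bounds to date.

Fomin and Str{\o}mme~\cite{FS} showed that a best motivating \emph{path} can be found in polynomial time, and observed that it inherits the ratio $1+\sqrt n$.
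By a reduction from SUBSET SUM, they proved NP-hardness as soon as one branching vertex is allowed.
Belova et al.~\cite{BD} proved that a related editing problem is NP-hard on graphs of treewidth two.
A designer who may raise edge costs is in a better position: this can save a factor of almost $1/\beta$, and the resulting problem has a $2$-approximation~\cite{AKp}.

{\bf Our contribution:}
We identify the approximation threshold of MS-OPT as a function $\alpha(n,\beta)$ of both parameters.
Uniformly in $\beta$, it satisfies
\[
\alpha(n,\beta)=\bigl(1-O(n^{-1/2})\bigr)\frac{1+\beta n}{1+\beta^2n}.
\]
Its supremum over $\beta$ is $\sqrt n/2+\kappa-O(n^{-1/2})$, where throughout the paper
\[
\kappa=\frac{1-\ln2}{4}=0.0767\ldots
\]

In Section~\ref{sec:alg} we present a greedy algorithm and prove that its worst-case ratio is exactly $\alpha(n,\beta)$, for all $n$ and $\beta$.
The deletion rule is analogous to the smallest-last rule of Matula and Beck~\cite{MB}.
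Pruning the vertices at which an agent would give up also appears in the work of Kleinberg, Oren and Raghavan~\cite{KOR} on sophisticated agents.
Unlike the earlier approximation algorithms, ours does not always return a path.
This is necessary: we show that best paths attain the leading term $\sqrt n/2$ but miss the constant term.

In Section~\ref{sec:hard} we prove that the ratio $(1-n^{-1+\varepsilon})\alpha(n,\beta)$ is NP-hard for every $\varepsilon>0$.
Here $\beta$ may be a constant or any efficiently computable function of $n$.
Hence the ratio $\sqrt n/2+\kappa-n^{-1/2+\varepsilon}$ is NP-hard, and so is $1/\beta-\varepsilon$ for each fixed $\beta$.
The layout of our reduction, a main path with a geometric tail and with shortcuts that become tempting one after another, is due to Albers and Kraft~\cite{AK}; see also~\cite{AKp}.
What is new is a choice of costs that loses almost nothing against the analysis of our algorithm.

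\section{The formal model}\label{sec:model}

We use the model of~\cite{KO} in the notation of~\cite{AK}.
A \emph{task graph} is a directed acyclic graph $G$ with $n\ge3$ vertices, non-negative edge costs $c(v,w)$, a source $s$ and a target $t$ that is reachable from $s$.
The agent has a bias factor $\beta\in(0,1)$, and we abbreviate $q=1-\beta$.
Inputs to algorithms are rational.

Let $G'$ be a subgraph containing $t$.
We write $d_{G'}(v)$ for the cost of a cheapest path from $v$ to $t$ in $G'$.
The \emph{perceived cost} of an edge $(v,w)$ of $G'$ is $c(v,w)+\beta d_{G'}(w)$.
The perceived cost $\zeta_{G'}(v)$ of a vertex $v\ne t$ is the minimum over its outgoing edges.
A minimum over the empty set is $\infty$.
Note that adding vertices or edges to $G'$ never increases $d_{G'}(v)$ or $\zeta_{G'}(v)$.

Suppose that $G'$ contains $s$ and that a reward $r$ is placed at $t$.
The agent starts at $s$.
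At a vertex $v\neq t$ it abandons if $\zeta_{G'}(v)>\beta r$.
Otherwise it moves along an outgoing edge of least perceived cost.
We call $G'$ \emph{motivating} if the agent reaches $t$ however it breaks ties.

\begin{definition}[MS-OPT]
The input is a task graph $G$ and a bias factor $\beta\in(0,1)$.
The goal is to find the least reward $r^*$ for which some subgraph of $G$ is motivating.
\end{definition}

An algorithm has ratio $R$ if it returns a reward $r$ with $r^*\le r\le Rr^*$.
We call a ratio that depends on $n$ \emph{NP-hard} if achieving it in polynomial time for all sufficiently large $n$ implies ${\rm P}={\rm NP}$.
It is convenient to work with perceived rewards, so we set $\OPT=\beta r^*$.

\section{Approximating optimum rewards by peeling}\label{sec:alg}

We first define the ratio $\alpha(n,\beta)$.
For $\rho\ge1$ and integers $i,m\ge1$ let
\[
\gamma(\rho)=q(1-\beta\rho),\qquad
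a_i(\rho)=\max\{q^{i-1},\gamma(\rho)\},
\]
\[
\Phi_m(\rho)=a_m(\rho)+\beta\sum_{i=1}^{m-1}a_i(\rho).
\]
We omit the argument $\rho$ when it is clear.
The quantity $\Phi_m$ is the perceived cost at the start of a path with edge costs $a_m,\dots,a_1$.
As in Bob's course, these costs are constant at first and then grow geometrically.
Like~\cite{AK}, we will often use the identity
\begin{equation}\label{eq:geo}
q^\ell+\beta\sum_{i=1}^{\ell}q^{i-1}=1 .
\end{equation}
It shows that $\Phi_m(\rho)\ge1$, with equality if $\gamma(\rho)\le q^{m-1}$, and in particular if $\rho=1/\beta$.
As $\Phi_m$ is continuous and non-increasing, it has a unique fixed point, which lies in $[1,1/\beta)$.

\begin{definition}
For $n\ge3$, let $\alpha(n,\beta)$ be the solution $\rho$ of $\Phi_{n-2}(\rho)=\rho$.
\end{definition}

\begin{lemma}\label{lem:phi}
Let $1\le\rho<1/\beta$ and $m\ge1$.
\begin{enumerate}
\item[(a)] It holds that $0\le\Phi_{m+1}-\Phi_m\le\beta\gamma$.
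\item[(b)] For all integers $0\le\ell\le m-1$, it holds that $\Phi_m\ge1-q^\ell+\gamma(1+\beta(m-1-\ell))$.
\item[(c)] If $\Phi_m>1$, then the integer $\ell$ with $q\gamma<q^\ell\le\gamma$ satisfies $1\le\ell\le m-1$ and gives equality in (b).
\end{enumerate}
\end{lemma}
\begin{proof}
The difference in (a) is $a_{m+1}-qa_m=\max\{q^m,\gamma\}-\max\{q^m,q\gamma\}$, which lies between $0$ and $\beta\gamma$.
For (b), bound $a_i$ from below by $q^{i-1}$ if $i\le\ell$ and by $\gamma$ if $i>\ell$, and apply~\eqref{eq:geo}.
For the integer $\ell$ in (c), all these bounds are equalities.
We have $\ell\ge1$ because $0<\gamma<1$, and $\ell\le m-1$ because $\Phi_m>1$ implies $\gamma>q^{m-1}$.
\end{proof}

Solving (b) and (c) for the fixed point gives the explicit formula
\begin{equation}\label{eq:alpha}
\alpha(n,\beta)=\max\biggl\{1,\ \max_{0\le\ell\le n-3}\frac{1-q^\ell+A_\ell}{1+\beta A_\ell}\biggr\},
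\quad A_\ell=q\bigl(1+\beta(n-3-\ell)\bigr).
\end{equation}
Thus $\alpha(n,\beta)$ can be computed exactly in time polynomial in $n$ and the encoding length of $\beta$.
The next lemma collects the estimates we need.
Its proof is given in the Appendix.

\begin{lemma}\label{lem:est}
Let $n\ge4$ and $U=(1+\beta n)/(1+\beta^2n)$. Then
\begin{enumerate}
\item[(a)] $(1-5/\sqrt n)\,U\le\alpha(n,\beta)\le U$,
\item[(b)] $\alpha(n,\beta)\le\sqrt n/2+\kappa$,
\item[(c)] $\alpha(n,1/\lceil\sqrt n\,\rceil)\ge\sqrt n/2+\kappa-O(n^{-1/2})$,
\item[(d)] $\alpha(n-g,\beta)\ge(1-g/(n-2))\,\alpha(n,\beta)$ for all integers $0\le g\le n-3$.
\end{enumerate}
\end{lemma}

We now turn to the algorithm.
It makes no attempt to control where the agent goes.
Instead it looks for a subgraph in which the agent is willing to continue from every vertex.
For a subgraph $K$ containing $t$, let $\zmax(K)$ be the maximum of $\zeta_K(v)$ over all vertices $v\ne t$ of $K$, or $0$ if there are none.
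If $K$ contains $s$ and $\zmax(K)$ is finite, then $K$ is motivating for the reward $\zmax(K)/\beta$.

The algorithm {\sc PeelingApprox} starts with $G_0=G$.
It obtains $G_{j+1}$ from $G_j$ by deleting a vertex $v\ne t$ that maximizes $\zeta_{G_j}(v)$, and it stops once $s$ is deleted.
Among the graphs $G_j$ that contain $s$, it returns one that minimizes $\zmax(G_j)$, together with the reward $\zmax(G_j)/\beta$.
This takes at most $n$ shortest path computations in acyclic graphs.

\begin{proposition}\label{prop:peel}
The graph returned by {\sc PeelingApprox} minimizes $\zmax$ among all subgraphs that contain $s$ and $t$.
\end{proposition}
\begin{proof}
Let $K$ be any such subgraph.
Consider the first step in which a vertex $v$ of $K$ is deleted, say from $G_j$.
Then $K$ is a subgraph of $G_j$, and therefore $\zmax(G_j)=\zeta_{G_j}(v)\le\zeta_K(v)\le\zmax(K)$.
\end{proof}

It remains to compare this minimum with $\OPT$.
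The idea is that peeling only destroys expensive plans, and an agent that is motivated despite an expensive plan must be about to traverse a cheap edge.

\begin{theorem}\label{th:alg}
{\sc PeelingApprox} has ratio $\alpha(n,\beta)$.
In particular, its ratio is less than $1/\beta$, and it is at most $\sqrt n/2+\kappa$ for all $n\ge4$.
\end{theorem}
\begin{proof}
Let $G^*$ be an optimal subgraph.
Fix a walk of the agent in $G^*$ and number its vertices backwards as $t=v_0,v_1,\dots,v_p=s$.
If $\OPT=0$, then all edges of the walk are free, and the algorithm returns the reward $0$ by Proposition~\ref{prop:peel}.
Otherwise we scale the costs so that $\OPT=1$.
Set $d_i=d_{G^*}(v_i)$ and, for $i\ge1$,
\[
c_i=c(v_i,v_{i-1}),\qquad \sigma_i=1-\zeta_{G^*}(v_i)=1-c_i-\beta d_{i-1}\ge0 .
\]
Since $d_i\le c_i+d_{i-1}=1-\sigma_i+qd_{i-1}$ and $d_0=0$, induction gives
\begin{equation}\label{eq:tail}
d_i\le c_i+d_{i-1}\le\frac{1-q^i}{\beta}-\sigma_i\qquad(1\le i\le p).
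\end{equation}

Let $\rho=\alpha(n,\beta)$, and let $K$ be the union of all subgraphs of $G$ that contain $t$ and satisfy $\zmax\le\rho$.
By monotonicity of perceived costs, $\zmax(K)\le\rho$ and $K$ is an induced subgraph of $G$.
By Proposition~\ref{prop:peel} it suffices to show that $K$ contains $s$.

For the sake of contradiction, assume that it does not, and let $k\ge1$ be the least index with $v_k\notin K$.
Then
\begin{equation}\label{eq:fail}
c_k+\beta d_K(v_{k-1})>\rho,
\end{equation}
as otherwise we could add $v_k$ and the edge $(v_k,v_{k-1})$ to $K$.
Call an index $i<k$ \emph{inflated} if $d_K(v_i)>d_i$.
The index $0$ is not inflated.
The index $k-1$ is inflated by~\eqref{eq:fail}, because $c_k+\beta d_{k-1}\le1\le\rho$.
Hence there is an $\ell$ with $1\le\ell\le k-1$ such that $\ell,\dots,k-1$ are inflated and $\ell-1$ is not.

We first bound $k$.
Since $k-1$ is inflated and $K$ is induced, a cheapest path from $v_{k-1}$ to $t$ in $G^*$ has a vertex outside $K$.
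This vertex is none of $v_0,\dots,v_{k-1}$, and by acyclicity it is not $v_k$.
Thus $k\le n-2$.

Next we bound the edge costs.
Let $\ell\le i\le k-1$, and let $(v_i,w)$ be the first edge of a cheapest path from $v_i$ to $t$ in $G^*$.
We claim that $d_{G^*}(w)>\rho$.
If not, the part of this path from $w$ to $t$ satisfies $\zmax\le\rho$ and so belongs to $K$.
Then the whole path belongs to $K$, which is impossible as $i$ is inflated.
The claim implies
\[
d_i=\bigl(c(v_i,w)+\beta d_{G^*}(w)\bigr)+q\,d_{G^*}(w)\ge1-\sigma_i+q\rho .
\]
Using $\gamma=1-\beta-\beta q\rho$, we obtain
\begin{equation}\label{eq:edge}
c_{i+1}=1-\sigma_{i+1}-\beta d_i\le\gamma-\sigma_{i+1}+\beta\sigma_i\qquad(\ell\le i\le k-1).
\end{equation}

We now show by induction that
\begin{equation}\label{eq:ind}
d_K(v_i)\le\frac{1-q^\ell}{\beta}+(i-\ell)\gamma-\sigma_i\qquad(\ell\le i\le k-1).
\end{equation}
As $\ell-1$ is not inflated, we have $d_K(v_\ell)\le c_\ell+d_{\ell-1}$, and~\eqref{eq:tail} settles the case $i=\ell$.
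The inductive step follows from $d_K(v_{i+1})\le c_{i+1}+d_K(v_i)$, inequality~\eqref{eq:edge} and $\beta\sigma_i\le\sigma_i$.

Finally, we combine~\eqref{eq:edge} and~\eqref{eq:ind} for $i=k-1$.
The terms containing $\sigma_{k-1}$ cancel, and Lemma~\ref{lem:phi} yields
\[
c_k+\beta d_K(v_{k-1})\le1-q^\ell+\gamma\bigl(1+\beta(k-1-\ell)\bigr)\le\Phi_k(\rho)\le\Phi_{n-2}(\rho)=\rho .
\]
This contradicts~\eqref{eq:fail}.
The last bound of the theorem is Lemma~\ref{lem:est}(b).
\end{proof}

The analysis is exact, as a general version of Bob's course shows.
This instance is also the skeleton of our reduction.

\begin{proposition}
For all $n\ge3$ and $\beta\in(0,1)$, {\sc PeelingApprox} has no ratio less than $\alpha(n,\beta)$.
\end{proposition}
\begin{proof}
Let $\rho=\alpha(n,\beta)$ and $\varepsilon>0$.
Take a path $s=v_{n-2},\dots,v_0=t$ in which $(v_i,v_{i-1})$ has cost $a_i(\rho)$.
Add a vertex $z$, an edge $(z,t)$ of cost $\rho$, and edges $(v_i,z)$ of cost $1-\beta\rho+\varepsilon$ for all $i\ge1$.
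Each edge $(v_i,z)$ has perceived cost $1+\varepsilon$.
If $q^{i-1}\ge\gamma$, then $(v_i,v_{i-1})$ has perceived cost at most $1$ by~\eqref{eq:geo}.
Otherwise $i\ge2$, and its perceived cost is at most $\gamma+\beta(1+q\rho+\varepsilon)=1+\beta\varepsilon$.
So the agent stays on the path and $\OPT\le1+\beta\varepsilon$.
On the other hand, a subgraph containing $s$ and $t$ has $\zmax\ge\rho$ if it contains $z$, and $\zmax\ge\Phi_{n-2}(\rho)=\rho$ if it does not.
\end{proof}

We close the section with a comparison to algorithms that return a path and a reward for which this path is motivating, as those in~\cite{AK,FS} do.

\begin{proposition}\label{prop:path}
(a) A best motivating path has ratio $(1+\beta n)/(1+\beta^2n)$, which is at most $(1+\sqrt{n+1})/2$.
(b) For every large square $n$ there is an instance on which every path requires at least $\sqrt n/2+\kappa+1/4-O(n^{-1/2})$ times the optimum reward.
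\end{proposition}
\begin{proof}
(a) Let $\rho=(1+\beta n)/(1+\beta^2n)$ and $x=1-\beta\rho>0$, so that $\rho=1+\beta nx$.
From $\beta\rho x\le1/4$ we get $\rho(\rho-1)\le n/4$ and hence $\rho\le(1+\sqrt{n+1})/2$.
We may assume $\OPT=1$ and use the notation from the proof of Theorem~\ref{th:alg}.
Let $j$ be the largest index with $d_j\le\rho$.
Consider the path that follows the agent from $s$ to $v_j$ and continues along a cheapest path of $G^*$.
From $v_j$ on, all perceived costs on this path are at most $\rho$.
At $v_{j+1}$, if it exists, the perceived cost is at most $1$ and the remaining true cost is at most $1+q\rho=\rho+x$.
For $i\ge j+2$ we have $c_i\le1-\beta d_{i-1}<x$.
So the perceived cost at such a vertex $v_i$ is at most $x+\beta(\rho+nx)=\rho$.

(b) Let $n=b^2$, $\beta=1/b$, $\ell=\lceil b\ln2\rceil$ and $A=1+\beta(n-2-\ell)$.
Set $\rho=(1-q^\ell+A)/(1+\beta A)$.
Since $A=b+1-\ln2+O(1/b)$, expansion~\eqref{eq:exp} in the Appendix gives $\rho=b/2+\kappa+1/4+O(1/b)$.
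Take a path $s=v_{n-1},\dots,v_0=t$ in which $(v_i,v_{i-1})$ costs $q^{i-1}$ for $i\le\ell$ and $1-\beta\rho$ for $i>\ell$.
Add an edge $(v_i,t)$ of cost $\rho>1$ for each $i\ge\ell$.
Every edge of the original path has perceived cost at most $1$, so $\OPT\le1$.
However, a path from $s$ to $t$ either contains an edge of cost $\rho$, or it is the original path, whose perceived cost at $s$ is $1-q^\ell+(1-\beta\rho)A=\rho$.
\end{proof}

\section{The complexity of improving on peeling}\label{sec:hard}

In this section we prove the matching lower bound.
We reduce from the following auxiliary problem, which we abbreviate as ED.

\begin{definition}[EXACT DISTANCES]
The input is a directed acyclic graph $H$ with non-negative integer edge lengths, distinct vertices $s_1,\dots,s_k,t'$ and a positive integer $B$.
The question is whether $H$ has a subgraph in which the distance from every $s_j$ to $t'$ is exactly $B$.
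\end{definition}

The next lemma isolates two known sources of hardness.
Part (i) is the argument with complementary costs from~\cite{AK}, and part (ii) follows the use of SUBSET SUM in~\cite{FS}.
A \emph{chain of triangles} from $u_0$ to $u_p$ joins each $u_{i-1}$ to $u_i$ by an edge and by a path of two edges through a private vertex.

\begin{lemma}\label{lem:ed}
ED is NP-hard under each of the following restrictions.
\begin{enumerate}
\item[(i)] $B=k$ and all lengths are at most $k$.
\item[(ii)] $k=1$ and $H$ is a chain of triangles from $s_1$ to $t'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Given a directed acyclic graph and $k$ disjoint vertex pairs $(x_j,y_j)$, it is NP-hard to decide whether there are vertex-disjoint paths from each $x_j$ to $y_j$; see~\cite[Appendix]{AK}.
Give all edges length $0$.
Add new vertices $s_1,\dots,s_k,t'$, edges $(s_j,x_j)$ of length $k-j$ and edges $(y_j,t')$ of length $j$.
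If the disjoint paths exist, then together with the new edges they solve ED for $B=k$.
Conversely, in a solution of ED a shortest path $P_j$ from $s_j$ to $t'$ must end with $(y_j,t')$.
If $P_i$ and $P_j$ with $i<j$ met before $t'$, then $s_j$ would have distance at most $k-j+i<k$.
So these paths contain the required disjoint paths.

(ii) It is NP-hard to decide whether some subset of given positive integers $b_1,\dots,b_p$ sums to $B$~\cite{GJ}.
Give the edge $(u_{i-1},u_i)$ length $b_i$ and all other edges of the chain length $0$.
The lengths of the paths from $u_0$ to $u_p$ are exactly the subset sums, and for $k=1$ a solution of ED exists if and only if some path has length $B$.
\end{proof}

Our reduction achieves the full ratio $\alpha$, except that the vertices spent on the instance of ED do not count.

\begin{proposition}\label{prop:gap}
Let $\mathcal I$ be an instance of ED and $g=|V(H)|+k+2$.
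Let $\beta,\tau\in(0,1)$ be rational, and let $n\ge g+3$ be such that $\rho=\alpha(n-g,\beta)>1$.
In time polynomial in $n$ and the encoding lengths of $\mathcal I$, $\beta$ and $\tau$, one can construct a task graph with $n$ vertices and the following properties.
\begin{enumerate}
\item[(a)] If $\mathcal I$ has a solution, then $\OPT\le1+\tau$.
\item[(b)] If $\mathcal I$ has no solution, then $\OPT\ge\rho-\tau$.
\end{enumerate}
\end{proposition}

\begin{figure}[t]
\centering
\begin{tikzpicture}[nst/.style={draw,circle,fill=black,minimum size=4pt,inner sep=0pt},est/.style={>=latex,->},font=\small,scale=0.95]
\node[nst,label=below:{$s$}] (s) at (0,0) {};
\node[nst,label=below:{$v_{M-1}$}] (a) at (1.3,0) {};
\node[nst,label=below:{$v_{\ell+k+1}$}] (b) at (3.1,0) {};
\node[nst,label=below:{$v_{\ell+k}$}] (c) at (4.6,0) {};
\node[nst,label=below:{$v_{\ell+1}$}] (d) at (6.4,0) {};
\node[nst,label=below:{$v_{\ell}$}] (e) at (7.9,0) {};
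\node[nst] (f) at (9.2,0) {};
\node[nst,label=below:{$v_1$}] (g) at (10.4,0) {};
\node[nst,label=below:{$t$}] (t) at (11.8,0) {};
\node[nst,label=left:{$z$}] (z) at (2.2,1.5) {};
\node[nst,label=above:{$s_k$}] (sk) at (4.6,1.5) {};
\node[nst,label=above:{$s_1$}] (s1) at (6.4,1.5) {};
\node[nst,label=left:{$t'$}] (tp) at (5.5,2.6) {};
\node[nst,label=above:{$z'$}] (zp) at (7.9,1.5) {};
\draw[dashed,rounded corners] (4.1,1.15) rectangle (6.9,3);
\node at (5.5,1.8) {$H$};
\draw[est] (s) -- node[above] {$\gamma$} (a);
\draw[est,dotted] (a) -- (b);
\draw[est] (b) -- node[above] {$\gamma$} (c);
\draw[est,dotted] (c) -- (d);
\draw[est] (d) -- node[above] {$\gamma$} (e);
\draw[est] (e) -- node[above] {$q^{\ell-1}$} (f);
\draw[est,dotted] (f) -- (g);
\draw[est] (g) -- node[below] {$1$} (t);
\draw[est] (a) -- (z);
\draw[est] (b) -- (z);
\draw[est] (c) -- (sk);
\draw[est] (d) -- (s1);
\draw[est] (e) -- (zp);
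\draw[est] (zp) -- node[above] {$\rho$} (t);
\draw[est] (tp) -- node[above,pos=0.7] {$\rho-\eta B$} (10,2.6) -- (t);
\draw[est] (z) -- (2.2,3.5) -- node[above] {$\rho$} (11.8,3.5) -- (t);
\end{tikzpicture}
\caption{The task graph of the reduction. Every edge leaving the main path costs $1-\beta\rho+\varepsilon$.}\label{fig:red}
\end{figure}

\begin{proof}
Let $m=n-g-2$, so that $\Phi_m(\rho)=\rho$.
Let $\gamma=\gamma(\rho)$, and take $\ell$ from Lemma~\ref{lem:phi}(c).
Set
\[
M=m+k+1,\qquad \eta=\frac{\tau\gamma}{B},\qquad \varepsilon=\frac{\beta\eta}{2}.
\]

We first describe the task graph $G$, see Figure~\ref{fig:red}.
It has a \emph{main path} $s=v_M,\dots,v_0=t$.
The edge $(v_i,v_{i-1})$ costs $q^{i-1}$ if $i\le\ell$ and $\gamma$ if $i>\ell$.
Two further vertices $z$ and $z'$ each have an edge of cost $\rho$ to $t$.
We add a copy of $H$, in which each edge costs $\eta$ times its length, and an edge $(t',t)$ of cost $\rho-\eta B\ge\rho-\tau$.
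For $\ell\le i<M$ there is a \emph{shortcut} $(v_i,w_i)$ of cost $1-\beta\rho+\varepsilon$, where
\[
w_\ell=z',\qquad w_{\ell+j}=s_j\ \text{ for }1\le j\le k,\qquad w_i=z\ \text{ for }i>\ell+k .
\]
The graph is acyclic and has $M+3+|V(H)|=n$ vertices.

In a last step we round every cost up to a multiple of $1/N$, where $N=\lceil2n/(q\varepsilon)\rceil$.
In any subgraph, this raises each finite perceived cost by an amount in $[0,q\varepsilon/2]$.
The agent acts on the rounded costs, but all formulas below refer to the costs before rounding.

Let $\theta=1+q\rho$, so that $\gamma+\beta\theta=1$.
The last $\ell$ edges of the main path have total cost $D=(1-q^\ell)/\beta$.
From $q\gamma<q^\ell\le\gamma$ we get
\begin{equation}\label{eq:D}
\theta\le D<\theta+\gamma .
\end{equation}
Consider a subgraph $G'$ that contains the main path.
For $\ell\le i<M$ let $e_i=d_{G'}(v_i)-\theta$.
Moreover, let $\Delta_i=d_{G'}(w_i)-\rho$ if $G'$ contains the shortcut $(v_i,w_i)$, and $\Delta_i=\infty$ otherwise.
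Every finite $\Delta_i$ is an integer multiple of $\eta$, and $\Delta_i\in\{0,\infty\}$ if $w_i\in\{z,z'\}$.
A cheapest path that starts with the shortcut at $v_i$ costs $\theta+\varepsilon+\Delta_i$.
Hence
\begin{equation}\label{eq:rec}
e_\ell=\min\{D-\theta,\ \varepsilon+\Delta_\ell\},\qquad
e_i=\min\{e_{i-1}+\gamma,\ \varepsilon+\Delta_i\}\ \text{ for }i>\ell.
\end{equation}
The perceived cost of the shortcut at $v_i$ is $1+\varepsilon+\beta\Delta_i$.
The perceived cost of $(v_i,v_{i-1})$ is $1+\beta e_{i-1}$ if $i>\ell$, and by~\eqref{eq:geo} it is $1$ if $i\le\ell$.

(a) Assume that $\mathcal I$ has a solution.
Obtain $G'$ by deleting the edges of $H$ that are not part of it.
Then $\Delta_i=0$ and $e_i\le\varepsilon$ for all $i$.
Every edge of the main path has perceived cost at most $1+\beta\varepsilon$, which stays below $1+\varepsilon$ after rounding.
Every shortcut has perceived cost at least $1+\varepsilon$.
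So the agent follows the main path and $\OPT\le1+\varepsilon\le1+\tau$.

(b) Assume that $\mathcal I$ has no solution but some subgraph $G'$ is motivating for a reward $r$ with $\beta r<\rho-\tau$.
After taking a shortcut, the agent could only reach $t$ along an edge of cost at least $\rho-\tau$, which it refuses to traverse.
Hence $G'$ contains the main path and the agent follows it.
Comparing the two options at $v_i$ and allowing for the rounding, we find $1+\beta e_{i-1}<1+2\varepsilon+\beta\Delta_i$.
In other words,
\[
\Delta_i>e_{i-1}-\eta\qquad(\ell<i<M).
\]
Recall that $\Delta_i$ is infinite or a multiple of $\eta$.
Together with~\eqref{eq:rec}, this shows for both $\lambda=0$ and $\lambda=\eta$ that
\begin{equation}\label{eq:chain}
e_{i-1}\ge\lambda\quad\Longrightarrow\quad\Delta_i\ge\lambda\ \text{ and }\ e_i\ge\lambda\qquad(\ell<i<M).
\end{equation}

We have $\Delta_\ell\ge0$, and thus $e_\ell\ge0$ by~\eqref{eq:D} and~\eqref{eq:rec}.
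By~\eqref{eq:chain} with $\lambda=0$, all $\Delta_i$ and $e_i$ are non-negative.
If $\Delta_{\ell+1},\dots,\Delta_{\ell+k}$ were all zero, the part of $G'$ inside $H$ would solve $\mathcal I$.
So $\Delta_{\ell+j}\ge\eta$ for some $1\le j\le k$, and then $e_{\ell+j}\ge\min\{\gamma,\eta\}=\eta$.
By~\eqref{eq:chain} with $\lambda=\eta$, we get $\Delta_i\ge\eta$ for all $i>\ell+j$.
For $i>\ell+k$ this means that $\Delta_i=\infty$.

Consequently, every path from $s$ to $t$ in $G'$ follows the main path at least until $v_{\ell+k}$.
As $M-1-(\ell+k)=m-\ell$ and $e_{\ell+k}\ge0$, inequality~\eqref{eq:D} gives
\[
d_{G'}(v_{M-1})\ge\theta+(m-\ell)\gamma>D+(m-1-\ell)\gamma .
\]
By Lemma~\ref{lem:phi}(c) it follows that
\[
\zeta_{G'}(s)=\gamma+\beta d_{G'}(v_{M-1})>1-q^\ell+\gamma\bigl(1+\beta(m-1-\ell)\bigr)=\Phi_m(\rho)=\rho .
\]
Rounding does not decrease this value.
So the agent abandons at $s$, a contradiction.
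\end{proof}

We now obtain the lower bound by choosing $n$ much larger than $g$.

\begin{theorem}\label{th:hard}
Let $\delta\in(0,1)$, and let $\beta_n\in(0,1)$ be rational numbers computable in time polynomial in $n$.
For instances of MS-OPT with $n$ vertices and bias factor $\beta_n$, the ratio
\[
(1-n^{-1+\delta})\,\alpha(n,\beta_n)
\]
is NP-hard.
This remains true under either one of the following restrictions.
\begin{enumerate}
\item[(i)] All costs are integers bounded by a polynomial in $n$, $1/\beta_n$ and $1/(1-\beta_n)$.
\item[(ii)] All out-degrees are at most two, and the underlying undirected graph has treewidth at most two and is therefore planar.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that a polynomial-time algorithm achieves the stated ratio $R_n$ for all $n\ge n_0$.
Then $R_n\ge1$ for these $n$.
Given an instance $\mathcal I$ of ED, let $g=|V(H)|+k+2$ and choose
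\[
n=\max\{n_0,(5g)^{\lceil1/\delta\rceil}\},\qquad \beta=\beta_n,\qquad \tau=1/n,\qquad \rho=\alpha(n-g,\beta).
\]
Then $g/(n-2)+2/n<5g/n\le n^{-1+\delta}$.
By Lemma~\ref{lem:est}(d),
\[
\frac{\rho-\tau}{1+\tau}\ge(1-2\tau)\rho\ge\Bigl(1-\frac{g}{n-2}-\frac2n\Bigr)\alpha(n,\beta)>R_n .
\]
In particular $\rho>1$, so Proposition~\ref{prop:gap} applies.
Run the algorithm on the resulting graph and let $r$ be its reward.
If $\mathcal I$ has a solution, then $\beta r\le R_n(1+\tau)<\rho-\tau$.
Otherwise $\beta r\ge\rho-\tau$.
This decides ED in polynomial time.

For (i) we start from Lemma~\ref{lem:ed}(i) and multiply all costs by $N$, which makes them integers and does not affect ratios.
Before this scaling all costs are $O(n)$.
By Lemma~\ref{lem:est}(a) we have $1-\beta\rho\ge q/(1+n)$ and thus $\gamma\ge q^2/(1+n)$.
As $B=k\le n$, it follows that $N=O(n^4/(\beta q^3))$.

For (ii) we start from Lemma~\ref{lem:ed}(ii).
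The bound on the out-degrees is immediate.
In the underlying undirected graph, we repeatedly suppress vertices of degree two and merge parallel edges.
The chain $H$ and its two incident edges collapse to an edge between $v_{\ell+1}$ and $t$.
The last $\ell$ edges of the main path and the two edges at $z'$ collapse to an edge between $v_\ell$ and $t$.
Now $v_\ell$ and then $v_{\ell+1}$ can be suppressed.
What remains is a path together with the single vertex $z$, a graph of treewidth at most two.
Subdividing and duplicating edges preserves this bound.
\end{proof}

\begin{corollary}
For every $\varepsilon>0$, the following ratios are NP-hard for MS-OPT:
\begin{enumerate}
\item[(a)] $\alpha(n,\beta_n)-n^{-1/2+\varepsilon}$, for every sequence $\beta_n$ as in Theorem~\ref{th:hard};
\item[(b)] $\sqrt n/2+\kappa-n^{-1/2+\varepsilon}$, if $\beta$ is part of the input;
\item[(c)] $1/\beta-\varepsilon$, for every fixed rational $\beta\in(0,1)$.
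\end{enumerate}
\end{corollary}
\begin{proof}
We may assume $\varepsilon<1$ and apply Theorem~\ref{th:hard} with $\delta=\varepsilon/2$.
Lemma~\ref{lem:est}(b) gives $n^{-1+\delta}\alpha(n,\beta_n)\le n^{-1/2+\varepsilon/2}$, which proves (a).
For (b) we combine this bound with Lemma~\ref{lem:est}(c), taking $\beta_n=1/\lceil\sqrt n\,\rceil$.
For (c) note that $\alpha(n,\beta)$ tends to $1/\beta$ by Lemma~\ref{lem:est}(a).
\end{proof}

\section{Conclusions}

We have shown that the approximation threshold of MS-OPT is $\alpha(n,\beta)$, and $\sqrt n/2+(1-\ln2)/4$ for the worst bias factor, up to an additive error of $n^{-1/2+\varepsilon}$.
A greedy algorithm attains the threshold for all bias factors at once.
Our results do not decide whether an improvement within this vanishing margin is possible.
The hard instances rely on long stretches in which the agent is almost indifferent between two options.
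It would be interesting to know how the threshold changes if a solution must remain motivating under small errors in the agent's perception of costs.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
Let $\rho=\alpha(n,\beta)$, $\gamma=\gamma(\rho)$ and $m=n-2$.

(a) Since $\Phi_1=1$, Lemma~\ref{lem:phi}(a) gives $\rho\le1+\beta n(1-\beta\rho)$, which is equivalent to $\rho\le U$.
If $q<1/\sqrt n$, then $\rho\ge1\ge\beta U\ge(1-1/\sqrt n)U$.
So assume $q\ge1/\sqrt n$.
By~\eqref{eq:alpha} we have $1/\rho\le\beta+1/A_0$, where $A_0\ge q(1-3/n)(1+\beta n)$.
Using $1/U=\beta+q/(1+\beta n)$ and $1/q-q\le2\beta/q=2\beta+2\beta^2/q$, we get
\[
\Bigl(1-\frac3n\Bigr)\frac U\rho\le1+\frac{1/q-q}{1+\beta^2n}\le1+\frac1{\sqrt n}+\frac2{qn}\le1+\frac3{\sqrt n}.
\]
Hence $\rho/U\ge1-3/n-3/\sqrt n\ge1-5/\sqrt n$.

(b) As $n\ge4$, we may assume $\rho>1$.
Let $p=\beta\rho\in(\beta,1)$ and $\mu(x)=-\ln(1-x)$.
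With $\ell$ as in Lemma~\ref{lem:phi}(c), the equation $\Phi_m(\rho)=\rho$ reads
\[
n-3=\frac{\rho-1}{\beta\gamma}+\ell+\frac{q^\ell-\gamma}{\beta\gamma}.
\]
The last term exceeds $-1$ because $q^\ell>q\gamma$.
Furthermore, $q^\ell\le\gamma=q(1-p)$ implies $\ell-1\ge\mu(p)/\mu(\beta)$.
Therefore
\begin{equation}\label{eq:count}
n\ge3+\frac{\rho-1}{\beta\gamma}+\frac{\mu(p)}{\mu(\beta)} .
\end{equation}
We bound the two fractions separately.
From $1/q\ge1+\beta$ we obtain
\[
\frac1{\beta\gamma}=\frac{\rho}{q\,p(1-p)}\ge\frac{\rho}{p(1-p)}+\frac1{1-p}.
\]
The function $1/x-1/\mu(x)$ has derivative $1/((1-x)\mu(x)^2)-1/x^2$.
This is non-negative on $(0,1)$, as $x/\sqrt{1-x}=2\sinh(\mu(x)/2)\ge\mu(x)$.
Comparing the values at $\beta$ and $p$ gives $1/\mu(\beta)\ge1/\mu(p)+(\rho-1)/p$.
Thus~\eqref{eq:count} implies
\[
n\ge4+(\rho-1)\Bigl(\frac{\rho}{p(1-p)}+f(p)\Bigr),\qquad\text{where } f(p)=\frac1{1-p}+\frac{\mu(p)}p .
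\]
The function $f$ is convex, since its power series has non-negative coefficients.
It satisfies $f(1/2)=2+2\ln2=4-8\kappa$ and $f'(1/2)=8-4\ln2\in(0,6)$.
With $u=|p-1/2|$ we also have $1/(p(1-p))=4/(1-4u^2)\ge4+16u^2$.
Hence
\[
\frac{\rho}{p(1-p)}+f(p)\ge4\rho+4-8\kappa+16\rho u^2-6u\ge4\rho+4-8\kappa-\frac9{16\rho}.
\]
We conclude that
\[
n\ge4+(\rho-1)(4\rho+4-8\kappa)-\frac9{16}=4(\rho-\kappa)^2+8\kappa-4\kappa^2-\frac9{16}.
\]
Since $8\kappa-4\kappa^2>0.58>9/16$, it follows that $\rho\le\sqrt n/2+\kappa$.

(c) Let $b$ be a large integer, $\beta=1/b$ and $\ell=\lceil b\ln2\rceil$.
Then $q^\ell=1/2+O(1/b)$.
For any $A=b+y$ with $y=O(1)$, this gives
\begin{equation}\label{eq:exp}
\frac{1-q^\ell+A}{1+\beta A}=\frac{b+y+1/2+O(1/b)}{2+y/b}=\frac b2+\frac{1+y}4+O(1/b).
\end{equation}
Now let $b=\lceil\sqrt n\,\rceil$, so that $n/b=b+O(1)$ and $\ell\le n-3$ for large $n$.
Then
\[
A_\ell=\Bigl(1-\frac1b\Bigr)\Bigl(\frac nb+1-\ln2+O(1/b)\Bigr)=\frac nb-\ln2+O(1/b).
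\]
By~\eqref{eq:alpha} and~\eqref{eq:exp} we get $\rho\ge(b+n/b)/4+\kappa-O(1/b)$.
The claim follows from $b+n/b\ge2\sqrt n$.

(d) Lemma~\ref{lem:phi}(b) with $\ell=0$ gives $\rho\ge\beta\gamma m$.
Let $\rho'=\alpha(n-g,\beta)$.
Since $\Phi_{m-g}(\rho)\le\Phi_m(\rho)=\rho$, we have $\rho'\le\rho$.
By Lemma~\ref{lem:phi}(a),
\[
\rho'=\Phi_{m-g}(\rho')\ge\Phi_{m-g}(\rho)\ge\rho-g\beta\gamma\ge(1-g/m)\rho.\qedhere
\]
\end{proof}

\end{document}
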